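\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lemma}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{say}[teo]{}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ag}{\mathsf{A}_g}
\newcommand{\mg}{\mathsf{M}_g}
\newcommand{\zg}{\mathsf{Z}}
\newcommand{\sieg}{\mathfrak{H}_g}
\newcommand{\teich}{\mathcal{T}_g}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\age}{\operatorname{age}}
\newcommand{\bchi}{{\overline{\chi}}}

\begin{document}

\title[Shimura varieties and Galois coverings via characters]
{Shimura varieties from Galois coverings of curves of positive genus
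via characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider families of Galois coverings $C\to C'$ with $g(C')\geq 1$
that satisfy the usual numerical condition for giving a Shimura
subvariety of $\ag$. Frediani, Penegini and Porru found six such
families, and their work, completed by Frediani, Ghigi and Spelta,
shows that there are no others. That proof bounds the genus by an
inequality of Xiao on fibred surfaces and ends with a computer search.
We give a short proof by hand, for all genera at once, from the
Chevalley--Weil formula and the Frobenius--Schur count of involutions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The aim of this note is to give an elementary proof of the main
theorem of \cite{fpp}, which concerns the special subvarieties of
$\ag$ defined by Galois coverings of curves of positive genus.

We work over $\C$. Let $\mg$ be the moduli space of curves of genus
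$g\geq 2$, let $\ag$ be that of principally polarized abelian
varieties, and let $j\colon\mg\to\ag$ be the Torelli map. The
\emph{Torelli locus} is the closure of $j(\mg)$. The Coleman--Oort
conjecture predicts that, for large $g$, this locus contains no
special (or Shimura) subvariety of positive dimension meeting
$j(\mg)$. See \cite{moonen-oort} for a survey; a proof for
$g\geq1000$ is announced in \cite{chen}. In low genus such
subvarieties do exist, and the first ones came from Galois coverings
of $\PP^1$, see \cite{moonen-special,moonen-oort,fgp}.

These examples are detected by a dimension count. Take the family of
all Galois coverings $C\to C'=C/G$ of a fixed topological type, with
$G\neq\{1\}$, $g=g(C)\geq2$, $g'=g(C')$ and $r$ branch points. The
closure $\zg\subset\ag$ of the set of Jacobians $JC$ has dimension
$3g'-3+r$, and it is special as soon as
\begin{equation}\tag{$*$}\label{star}
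N:=\dim\bigl(S^2H^0(C,K_C)\bigr)^G=3g'-3+r .
\end{equation}
For $g'=0$ the families satisfying \eqref{star} were listed by
computer in \cite{fgp} for $g\leq 9$ and in \cite{cgp} for
$g\leq100$. For $g'\geq1$ every family has positive dimension, and the
result is as follows.

\begin{teo}\label{main}
Exactly six families of Galois coverings with $g\geq2$ and $g'=1$
satisfy \eqref{star}. Each gives a Shimura subvariety of $\ag$ that
lies in the Torelli locus and meets $j(\mg)$.

Four of these subvarieties are among those obtained in \cite{fgp} from
Galois coverings of $\PP^1$. The remaining two are not given by any
family of Galois coverings of $\PP^1$.

No family with $g'\geq2$ satisfies \eqref{star}.
\end{teo}

The six families, numbered as in \cite{fpp}, are the following. The
last row names the family of \cite[Table 2]{fgp} that gives the same
subvariety.
\[
\begin{array}{c|cccccc}
 &(1)&(2)&(3)&(4)&(5)&(6)\\ \hline
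g&2&3&3&3&3&4\\
G&\Z/2&\Z/2&\Z/3&\Z/4&Q_8&\Z/3\\
N=r&2&4&2&2&1&3\\
\text{over }\PP^1&(26)&\text{none}&(31)&(32)&(34)&\text{none}
\end{array}
\]
In particular we recover the bound of \cite[Theorem 1.2]{fpp}.

\begin{cor}
If $g'\geq1$ and \eqref{star} holds, then $g\leq4$, and a fortiori
$g\leq 6g'+1$.
\end{cor}

The classification is due to Frediani, Penegini and Porru
\cite[Theorem 1.1]{fpp}, under the restriction $g\leq 9$ when $g'>2$.
They build a fibred surface from a fibre of the Prym map, deduce
$g\leq 6g'+1$ from an inequality of Xiao \cite{xiao}, and go through
the groups and monodromies in low genus with \texttt{MAGMA}. Frediani,
Ghigi and Spelta \cite[Theorem 1.2]{fgs} removed the restriction by
proving $g'\leq3$, treating \'etale coverings separately, and
extending the computer search. We know of no earlier proof that avoids
either the computer or Xiao's inequality.

Our proof uses neither, and it needs no preliminary bound on $g$, $g'$
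or $|G|$. When $g'\geq1$ the Chevalley--Weil formula has no negative
term, so an irreducible representation occurs in $H^0(K_C)$ if and
only if its dual does. It follows that a non-trivial constituent in
which $s$ local monodromies act non-trivially contributes, together
with its dual, at least $2g'-3+s$ to $N$. This excludes $g'\geq2$
immediately. For $g'=1$ it leaves room for at most one such
contribution of non-quaternionic type, and counting the involutions of
$G$ then determines the group.

The tools are classical and have been used in this setting before. The
number $N$ is computed from the Chevalley--Weil formula in \cite{fgp}.
The closest arguments by hand are \cite[Lemma 2.4]{fgs}, which pairs a
linear character with its dual to exclude \'etale coverings once $|G|$
is bounded, and the dimension counts for double and triple coverings
in \cite{st}. The splitting into real, complex and quaternionic parts
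is applied to coverings of a torus with one branch point in
\cite{myz,ffm}. What we add is the estimate of Lemma \ref{estimate}
and its use in Propositions \ref{elliptic} and \ref{higher}. For
completeness we also prove the other assertions of the theorem. There
we follow the ideas of \cite{fgp,fpp}, with some shortcuts.

The note is organised in this way.

In section 2 we fix the notation for Galois coverings and estimate the
contribution of each character to $N$.

In section 3 we recall why \eqref{star} gives a special subvariety.

In section 4 we describe the six families, compare them with the
coverings of $\PP^1$, and show that they are the only ones with
$g'=1$.

In section 5 we exclude $g'\geq2$ and conclude.

\section{Galois coverings}

\begin{say}\label{family}
The fundamental group of a surface of genus $g'$ with $r$ punctures is
\[
\Gamma_{g',r}=\Bigl\langle \alpha_1,\beta_1,\dots,\alpha_{g'},\beta_{g'},
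\gamma_1,\dots,\gamma_r \Bigm|
\prod_i\gamma_i\prod_k[\alpha_k,\beta_k]=1\Bigr\rangle .
\]
By Riemann's existence theorem, the topological type of a Galois
covering is given by a \emph{datum} $(\mm,G,\theta)$. Here
$\theta\colon\Gamma_{g',r}\to G$ is an epimorphism onto a finite
group, $x_i:=\theta(\gamma_i)$ has order $m_i\geq2$, and
$\mm=(m_1,\dots,m_r)$. The Riemann--Hurwitz formula reads
\begin{equation}\label{RH}
2g-2=|G|\Bigl(2g'-2+\sum_{i}\bigl(1-\tfrac1{m_i}\bigr)\Bigr).
\end{equation}
We always assume $G\neq\{1\}$ and $g\geq2$. So $r\geq1$ if $g'=1$.

Two data are \emph{Hurwitz equivalent} if they differ by a mapping
class of the punctured base and an automorphism of $G$. Families are
counted up to this equivalence. A datum embeds $G$ in the mapping
class group $\Map_g$. The fixed locus $\teich^G$ in Teichm\"uller
space is a connected complex submanifold of dimension $3g'-3+r$, and
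its image $\mathsf M\subset\mg$ is an irreducible algebraic subvariety
of that dimension \cite{gavino}. By Torelli's theorem the closure
$\zg$ of $j(\mathsf M)$ is also irreducible of dimension $3g'-3+r$.
\end{say}

\begin{say}\label{types}
Let $\chi$ be an irreducible character of $G$, of degree $d_\chi$,
afforded by $\sigma_\chi\colon G\to\mathrm{GL}(W_\chi)$. We call
$\chi$ \emph{complex} if $\chi\neq\bchi$. Otherwise $W_\chi$ carries a
non-degenerate invariant bilinear form, unique up to a scalar. We call
$\chi$ \emph{real} if this form is symmetric and \emph{quaternionic}
if it is alternating. A quaternionic character has even degree. The
Frobenius--Schur formula \cite[Chapter 4]{isaacs} says that
\begin{equation}\label{FS}
\#\{x\in G: x^2=1\}=\sum_{\chi\text{ real}}d_\chi\;-
\sum_{\chi\text{ quaternionic}}d_\chi .
\end{equation}
\end{say}

The next fact is well known; see \cite{cdlh} for much more general
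results.

\begin{lemma}\label{pair}
If $x,y\in G-\{1\}$, possibly equal, then both act non-trivially in
some irreducible representation of $G$.
\end{lemma}

\begin{proof}
The element $(1-x)(1-y)=1-x-y+xy$ of $\C[G]$ is non-zero, because the
coefficient of the identity is $1$ or $2$. So it acts as a non-zero
operator on some irreducible summand of the regular representation.
\end{proof}

\begin{say}
For $x\in G$ write the eigenvalues of $\sigma_\chi(x)$ as
$\exp(-2\pi\sqrt{-1}\,t_k)$, with $0\leq t_k<1$ for
$k=1,\dots,d_\chi$, and set
\[
\age_\chi(x):=\sum_k t_k,\qquad c_\chi(x):=\#\{k: t_k\neq0\}.
\]
Thus $c_\chi(x)=\age_\chi(x)+\age_\bchi(x)$ is the codimension of the
fixed space of $\sigma_\chi(x)$. Let $\mu_\chi$ be the multiplicity of
$\chi$ in $H^0(C,K_C)$. The trivial character has multiplicity $g'$.
\end{say}

\begin{teo}[Chevalley--Weil \cite{CW}]
For every non-trivial irreducible character $\chi$,
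\begin{equation}\label{eqCW}
\mu_\chi=d_\chi(g'-1)+\sum_{i=1}^r\age_\chi(x_i).
\end{equation}
\end{teo}

(The opposite convention for the monodromy exchanges $\mu_\chi$ and
$\mu_\bchi$, which affects nothing below.) In particular
\begin{equation}\label{sum}
\mu_\chi+\mu_\bchi=2d_\chi(g'-1)+\sum_{i=1}^r c_\chi(x_i).
\end{equation}

\begin{say}\label{defX}
Assume $g'\geq1$ and put
\[
S_\chi:=\{i:\sigma_\chi(x_i)\neq1\}=S_\bchi .
\]
By \eqref{eqCW}, a non-trivial $\chi$ has $\mu_\chi>0$ exactly when
$g'\geq2$ or $S_\chi\neq\emptyset$. This condition is the same for
$\chi$ and $\bchi$. Let $X$ be a set of representatives, up to complex
conjugation, of the non-trivial irreducible characters satisfying it.
Then
\begin{equation}\label{N}
N=\frac{g'(g'+1)}2+\sum_{\chi\in X}n_\chi,
\end{equation}
where
\[
n_\chi:=\begin{cases}
\mu_\chi(\mu_\chi+1)/2&\text{if $\chi$ is real},\\
\mu_\chi\,\mu_\bchi&\text{if $\chi$ is complex},\\
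\mu_\chi(\mu_\chi-1)/2&\text{if $\chi$ is quaternionic}.
\end{cases}
\]
Indeed, write $H^0(K_C)=\bigoplus_\chi M_\chi\otimes W_\chi$ with
$\dim M_\chi=\mu_\chi$. By Schur's lemma $(W_\chi\otimes W_\psi)^G$ is
a line if $\psi=\bchi$ and is zero otherwise. This gives the complex
terms. The others come from
$S^2(M\otimes W)=(S^2M\otimes S^2W)\oplus(\Lambda^2M\otimes\Lambda^2W)$.
\end{say}

\begin{lemma}\label{estimate}
Let $g'\geq1$ and $\chi\in X$. Then
\begin{equation}\label{key}
n_\chi\geq 2g'-3+|S_\chi| .
\end{equation}
If $\chi$ is not quaternionic, then $n_\chi>0$, and equality in
\eqref{key} implies $\det\sigma_\chi(x_i)\neq1$ for all $i\in S_\chi$.
\end{lemma}

\begin{proof}
Set $\mu=\mu_\chi$ and $\mu'=\mu_\bchi$. Both are positive integers,
so
\[
(\mu-1)(\mu'-1)\geq0,\qquad (\mu-1)(\mu-2)\geq0 .
\]
Suppose $\chi$ is not quaternionic. Clearly $n_\chi>0$. The first
inequality in the complex case, and the second in the real case, give
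$n_\chi\geq\mu+\mu'-1$. By \eqref{sum},
\[
n_\chi\geq 2g'-3+\sum_i c_\chi(x_i)\geq 2g'-3+|S_\chi| .
\]
If equality holds and $i\in S_\chi$, then $\sigma_\chi(x_i)$ has
exactly one eigenvalue different from $1$. So its determinant is not
$1$.

Suppose $\chi$ is quaternionic. The second inequality gives
$n_\chi\geq\mu-1$. The fixed space of a symplectic transformation of
finite order is symplectic, so $d_\chi$ and all the $c_\chi(x_i)$ are
even. Hence \eqref{sum} gives $\mu\geq2(g'-1)+|S_\chi|$, and
\eqref{key} follows.
\end{proof}

\section{Special subvarieties}

\begin{say}
Write $\ag=\Sp(2g,\Z)\backslash\sieg$, where $\sieg$ is the Siegel
space. The special subvarieties of $\ag$ are the Hodge loci of its
tautological variation of Hodge structure. They are closed irreducible
algebraic subvarieties. Those of \emph{PEL type} are the images of the
connected components of the loci in $\sieg$ where a given set of
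endomorphisms of $\mathbb Q^{2g}$ preserves the Hodge structure
\cite[\S3]{moonen-oort}. The following criterion and its proof come
from \cite[Theorem 3.9]{fgp} and \cite[Theorem 3.7]{fpp}.
\end{say}

\begin{prop}\label{criterion}
If a datum satisfies \eqref{star}, then $\zg$ is a special subvariety
of PEL type. It lies in the Torelli locus and meets $j(\mg)$.
\end{prop}

\begin{proof}
The action on $H_1(C,\Z)$ embeds $G$ in $\Sp(2g,\Z)$, and the period
map sends $\teich^G$ into the fixed locus $\sieg^G$. At the period
point of $C$, the Riemannian exponential map is a $G$-equivariant
diffeomorphism from the tangent space $S^2H^0(K_C)^*$ onto $\sieg$.
Hence $\sieg^G$ is a connected complex submanifold of dimension $N$.
It is the locus where the elements of $G$ preserve the Hodge
structure, so its image in $\ag$ is special of PEL type. This image is
irreducible of dimension $N$ and contains $\zg$. By \eqref{star} it
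equals $\zg$. The last assertion holds by the definition of $\zg$.
\end{proof}

\section{Special subvarieties from coverings of elliptic curves}

\begin{say}\label{list}
For $g'=1$ we write a datum as a generating vector
$(a,b;x_1,\dots,x_r)$ of $G$, where $a=\theta(\alpha_1)$,
$b=\theta(\beta_1)$ and
\begin{equation}\label{relation}
x_1\cdots x_r\,[a,b]=1 .
\end{equation}
By \eqref{N}, condition \eqref{star} becomes
\begin{equation}\label{star1}
\sum_{\chi\in X}n_\chi=r-1 .
\end{equation}
Here are the six data. We denote by $z$ a generator of the cyclic
group, and $Q_8=\{\pm1,\pm\mathbf i,\pm\mathbf j,\pm\mathbf k\}$.
\[
\begin{array}{c|c|c|l|l|c|c}
 &g&G&(a,b;x_1,\dots,x_r)&\text{type of }\chi&
 \text{multiplicities}&n_\chi\\ \hline
(1)&2&\Z/2&(1,1;z,z)&\text{real}&1&1\\
(2)&3&\Z/2&(1,1;z,z,z,z)&\text{real}&2&3\\
(3)&3&\Z/3&(1,1;z,z^2)&\text{complex}&1,\,1&1\\
(4)&3&\Z/4&(z,1;z^2,z^2)&\text{complex}&1,\,1&1\\
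(5)&3&Q_8&(\mathbf i,\mathbf j;-1)&\text{quaternionic}&1&0\\
(6)&4&\Z/3&(1,1;z,z,z)&\text{complex}&1,\,2&2
\end{array}
\]
In each case $X$ consists of a single character $\chi$, which is
faithful. The multiplicities of $\chi$ and $\bchi$ are read off from
\eqref{eqCW}. Since $n_\chi=r-1$ in every row, all six data satisfy
\eqref{star}.
\end{say}

\begin{lemma}\label{hurwitz}
A datum with $g'=1$ that has the same $G$ and $\mm$ as one of
$(1)$--$(6)$ is Hurwitz equivalent to it.
\end{lemma}

\begin{proof}
The groups $\Z/2$, $\Z/4$ and $Q_8$ have a unique involution. For
$\Z/3$, relation \eqref{relation} forces $x_2=x_1^{-1}$ if $r=2$ and
$x_1=x_2=x_3$ if $r=3$. So up to $\Aut(G)$ the $x_i$ are as in the
table, and it remains to normalise $(a,b)$.

In case (5) we have $[a,b]=-1$, and any non-commuting pair in $Q_8$ is
sent to $(\mathbf i,\mathbf j)$ by an automorphism.

In the other cases $G$ is abelian, so $\theta$ factors through the
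homology of the punctured torus. Dehn twists along the two handle
curves, suitably oriented, replace $(a,b)$ by $(ab,b)$ and $(a,ab)$.
Pushing the first branch point around the handle replaces $(a,b)$ by
$(x_1a,b)$ or $(a,x_1b)$. None of these moves changes the $x_i$ (see
also \cite[Proposition 1.14]{penegini}). In cases (1), (2), (3) and
(6) the element $x_1$ generates $G$, so the pushes bring $(a,b)$ to
$(1,1)$. In case (4) one of $a,b$ generates $G$. The twists then bring
$(a,b)$ to $(z,1)$ modulo $\langle z^2\rangle$, and the pushes bring
it to $(z,1)$.
\end{proof}

\begin{prop}\label{old}
Families $(1)$, $(3)$, $(4)$, $(5)$ give the same subvarieties as
families $(26)$, $(31)$, $(32)$, $(34)$ of \cite[Table 2]{fgp},
respectively.
\end{prop}

\begin{proof}
The latter are families of coverings $C\to C/K=\PP^1$ with the groups
$K$ and local monodromies shown below (they are also recalled in
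\cite[\S4]{fpp}). The last column gives a subgroup $G$ of index $2$.
\[
\begin{array}{c|l|l|l}
 &K&\text{local monodromies}&G\\ \hline
(26)&D_2&x,\ x,\ x,\ y,\ xy&\langle y\rangle\cong\Z/2\\
(31)&D_3&xy,\ x^2y,\ y,\ xy,\ x^2&\langle x\rangle\cong\Z/3\\
(32)&D_4&xy,\ x^2y,\ x^2,\ x^2y,\ x^3y&\langle x\rangle\cong\Z/4\\
(34)&P&x,\ xyw^3,\ yw^2,\ w^3&\langle yw,yx\rangle\cong Q_8
\end{array}
\]
Here
\begin{align*}
D_n&=\langle x,y\mid x^n=y^2=1,\ yxy=x^{-1}\rangle,\\
P&=\langle x,y,w\mid x^2=y^2=w^4=1,\ w\text{ central},\ xyx=yw^2\rangle .
\end{align*}
In the last row $G$ is the kernel of the character sending $x,y,w$ to
$-1$.

In every row exactly four local monodromies lie outside $G$. So the
double covering $C/G\to\PP^1$ has four branch points, and $C/G$ has
genus $1$. Over a point of $\PP^1$ with monodromy $u\in G$ there are
two points of $C/G$, and the ramification index of $C\to C/G$ over
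them is the order of $u$. If $u\notin G$ there is one point, and the
index is the order of $u^2$. Thus $C\to C/G$ has $\mm=(2,2)$, $(3,3)$,
$(2,2)$, $(2)$ respectively. By Lemma \ref{hurwitz} it belongs to
family (1), (3), (4), (5). This gives an inclusion between two
irreducible subvarieties of $\ag$ of the same dimension, namely
$2,2,2,1$. So they coincide.
\end{proof}

\begin{prop}\label{new}
A very general curve of family $(2)$ or $(6)$ is not a Galois covering
of $\PP^1$. Hence neither of the two subvarieties is given by a family
of Galois coverings of $\PP^1$.
\end{prop}

\begin{proof}
Each element of the countable group $\Map_g$ fixes either all of
$\teich^G$ or a proper analytic subset of it. So for very general $C$
the group $A=\Aut(C)\supset G$ satisfies $\teich^A=\teich^G$, and this
locus has dimension $r$. Suppose $C$ is a Galois covering of $\PP^1$.
Then $C/A\cong\PP^1$, so $|A|\geq2|G|$ and $C\to C/A$ has $r+3$ branch
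points. By \eqref{RH},
\[
2g-2\;\geq\;2|G|\Bigl(-2+\frac{r+3}{2}\Bigr)=|G|(r-1),
\]
with strict inequality if some point of $C$ has a stabiliser of order
at least $3$. This reads $4\geq6$ for family (2) and $6>6$ for family
(6), and both are false.

If a family of Galois coverings of $\PP^1$ gave the same $\zg$, its
Jacobians would fill a dense Zariski open subset of $\zg$. By
Torelli's theorem it would contain the very general curve $C$, which
we have just excluded.
\end{proof}

We come to the main step, the completeness of the list.

\begin{prop}\label{elliptic}
A datum with $g'=1$ that satisfies \eqref{star} has the same $G$ and
$\mm$ as one of $(1)$--$(6)$.
\end{prop}

\begin{proof}
Let $H$ be the normal subgroup generated by $x_1,\dots,x_r$. By
\eqref{relation}, the group $G/H$ is abelian and generated by two
elements. Let $L$ be the group of linear characters of $G$, and let
$L_0\subset L$ be the character group of $G/H$. An irreducible
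character $\psi$ has $S_\psi=\emptyset$ if and only if $\psi\in L_0$.
So, up to complex conjugation, every irreducible character lies in
exactly one of $L_0$ and $X$.

\smallskip
\emph{Case 1: some $\chi\in X$ is not quaternionic.}
Fix an index $i$. By Lemma \ref{pair}, for every $k\neq i$ there is
$\psi\in X$ with $i,k\in S_\psi$. With \eqref{key} and \eqref{star1}
this gives
\[
r-1\;\leq\sum_{\psi\in X,\ i\in S_\psi}\bigl(|S_\psi|-1\bigr)
\;\leq\sum_{\psi\in X,\ i\in S_\psi}n_\psi
\;\leq\;\sum_{\psi\in X}n_\psi\;=\;r-1 .
\]
So equality holds throughout. As $n_\chi>0$, we get $i\in S_\chi$ and
then $n_\chi=|S_\chi|-1$. Since $i$ was arbitrary,
\[
S_\chi=\{1,\dots,r\},\qquad n_\chi=r-1 .
\]
Every other $\psi\in X$ therefore has $n_\psi=0$, and is quaternionic
by Lemma \ref{estimate}. Thus $\chi$ and $\bchi$ are the only
non-quaternionic irreducible characters outside $L_0$. By the equality
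case of Lemma \ref{estimate}, the linear character $\det\sigma_\chi$
is one such. Hence $\chi$ is linear and
\[
L-L_0=\{\chi,\chi^{-1}\}.
\]
This set contains the coset $\chi L_0$, so $L_0\subset\{1,\chi^{-2}\}$.
Therefore $L$ is generated by $\chi$ and has order $2$, $3$ or $4$.

All real irreducible characters lie in the cyclic group $L$, so there
are at most two of them. Now \eqref{FS} gives
\[
1\;\leq\;2-\sum_{\psi\text{ quaternionic}}d_\psi ,
\]
so there is no quaternionic character. Hence all irreducible
characters are linear, $G\cong L$ is cyclic of order $2$, $3$ or $4$,
and $\chi$ is faithful. By \eqref{sum} we have $\mu_\chi+\mu_\bchi=r$.

If $|G|=2$, then $r=2\mu_\chi$ and
$\mu_\chi(\mu_\chi+1)/2=2\mu_\chi-1$. So $r=2$ or $r=4$, which are
cases (1) and (2).

If $|G|=3$ or $4$, then $\mu_\chi\mu_\bchi=\mu_\chi+\mu_\bchi-1$, so
one of the two multiplicities is $1$. After exchanging $\chi$ and
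$\bchi$ if necessary, \eqref{eqCW} reads $\sum_i\age_\chi(x_i)=1$. For
$|G|=3$ each term is $\frac13$ or $\frac23$, so $r=2$ or $r=3$. These
are cases (3) and (6). For $|G|=4$ we have $\chi^2\in L_0$, so each
$x_i$ has order $2$, each term is $\frac12$, and $r=2$. This is case
(4).

\smallskip
\emph{Case 2: every $\chi\in X$ is quaternionic.}
The set $X$ is non-empty, since $r\geq1$. The degree of an irreducible
character divides $|G|$, so $|G|$ is even and $G$ has an involution.
The real irreducible characters are the elements of order at most $2$
in $L_0$. Their number $e$ is at most $4$, because $G/H$ has two
generators. By \eqref{FS},
\[
2\;\leq\;\#\{x\in G:x^2=1\}\;=\;e-\sum_{\chi\in X}d_\chi\;\leq\;4-2 .
\]
Hence $G$ has exactly one involution, $e=4$, and $X=\{\chi\}$ with
$d_\chi=2$. Summing the squares of the degrees gives $|G|=|G/H|+4$. So
$|G/H|$ divides $4$, and it is at least $e=4$. Thus $G$ is a
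non-abelian group of order $8$ with one involution, that is $G=Q_8$,
and $H=\{\pm1\}$.

It follows that all $x_i$ equal $-1$, and $\mu_\chi=r$ by
\eqref{eqCW}. Then \eqref{star1} reads $r(r-1)/2=r-1$, so $r\leq2$.
The elements $a,b$ generate $Q_8$ modulo its centre, so $[a,b]=-1$,
and $r$ is odd by \eqref{relation}. Hence $r=1$, which is case (5).
\end{proof}

\section{Higher genus}

\begin{prop}\label{higher}
If $g'\geq2$, then $N>3g'-3+r$.
\end{prop}

\begin{proof}
The set $X$ is non-empty because $G\neq\{1\}$. By Lemma \ref{pair} the
sets $S_\chi$ with $\chi\in X$ cover $\{1,\dots,r\}$. By \eqref{key}
we have $n_\chi\geq|S_\chi|+1$ for each $\chi\in X$, so
$\sum_{\chi\in X}n_\chi\geq r+1$. Moreover
\[
\frac{g'(g'+1)}2-(3g'-3)=\frac{(g'-2)(g'-3)}2\geq0 .
\]
The claim now follows from \eqref{N}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The six data of \ref{list} satisfy \eqref{star}, and they are pairwise
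inequivalent since their pairs $(G,\mm)$ differ. By Proposition
\ref{elliptic} and Lemma \ref{hurwitz}, every datum with $g'=1$
satisfying \eqref{star} is equivalent to one of them. They give
Shimura subvarieties by Proposition \ref{criterion}. The comparison
with coverings of $\PP^1$ is made in Propositions \ref{old} and
\ref{new}. Finally, Proposition \ref{higher} excludes $g'\geq2$.
\end{proof}

\end{document}
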